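\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Fp-injective and locally injective modules]{Fp-injective modules and
locally injective modules over arithmetical rings and coherent rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A ring satisfies condition (C) if all its fp-injective modules are locally
injective. It is proved that a valuation ring, with or without zerodivisors,
satisfies (C) if and only if it is almost maximal and its indecomposable
injective modules are countably generated. This settles a question left open
by Couchot. More generally, all the arithmetical rings which satisfy (C) are
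determined. It is also shown that, over a left coherent ring, (C) forces the
finitely generated modules to have finite Goldie dimension, and so reduces to
a condition on the indecomposable injective modules. The proof of this last
result gives an extension of the Osofsky--Smith theorem.
\end{abstract}
\maketitle

This paper is concerned with condition (C): every fp-injective module is
locally injective. Noetherian rings satisfy it. A.~Facchini \cite{fac},
answering a question of G.~Azumaya, showed that some non-noetherian valuation
domains do too. In \cite{cou} F.~Couchot proved that a valuation ring with (C)
is almost maximal, and that (C) holds for an almost maximal valuation ring
whose indecomposable injective modules are countably generated. The necessity
of this countability condition was known for domains, but was left open in
general \cite[Sections 1 and 4]{cou}. In the first part we prove that it is
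always necessary. We deduce this from a criterion which is valid for every
ring: (C) holds exactly when $E(A)/A$ is fp-projective for each finitely
generated module $A$.

In the second part we drop the assumption that the ring is local and we
classify the arithmetical rings which satisfy (C). They are finite products of
rings of a very restricted shape. The case of Pr\"ufer domains goes back to
\cite[Theorem 5]{fac}; see \cite{sal} for further work on locally injective
modules over these domains. In the presence of zerodivisors the ring need not
be coherent, and the main point is to prove that each ideal has only finitely
many minimal primes.

The last part deals with left coherent rings, commutative or not. We show that
(C) implies that each finitely generated module has finite Goldie dimension.
For von Neumann regular rings this amounts to Osofsky's theorem \cite{oso}
that a ring whose cyclic modules are injective is semisimple.

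Rings have an identity and modules are unital left modules. We write $E(M)$
for an injective hull of $M$. A module $M$ is \textit{fp-injective} if
$\mathrm{Ext}^1_R(F,M)=0$ whenever $F$ is finitely presented. It is
\textit{locally injective} (finitely injective in \cite{ram}) if each map from
a finitely generated module $A$ to $M$ extends to every module containing $A$;
it is enough that it extends to $E(A)$. A module $G$ is \textit{fp-projective}
if $\mathrm{Ext}^1_R(G,M)=0$ for all fp-injective $M$. It is
\textit{fp-filtered} if it is the union of a continuous well-ordered chain of
submodules, starting from $0$, with finitely presented successive factors.

A \textit{valuation ring} is a commutative ring whose ideals form a chain. It
is \textit{almost maximal} if each chain of cosets $a_i+L_i$ of ideals with
$\bigcap_iL_i\ne0$ has a common element. In this case its indecomposable
injective modules are uniserial, by Gill's theorem \cite{gil}. A commutative
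ring $R$ is \textit{arithmetical} if $R_P$ is a valuation ring for each
maximal ideal $P$. The results of \cite{cou} are quoted with the numbering of
the arXiv version.

\section{Condition (C) over valuation rings}
\label{S:val}

\begin{theorem}
\label{T:val}
For a valuation ring $R$, with set of zerodivisors $Z$, the following
conditions are equivalent:
\begin{enumerate}
\item $R$ satisfies (C).
\item $R$ is almost maximal and its indecomposable injective modules are
countably generated.
\item $R$ is almost maximal, and each prime ideal $J\subseteq Z$ which is the
union of the primes strictly below it (respectively, the intersection of the
primes strictly above it) is the union (respectively, the intersection) of
countably many of them.
\end{enumerate}
\end{theorem}

The new implication is $(1)\Rightarrow(2)$. We prepare its proof with some
results on an arbitrary ring $R$, which will be used in all three sections.
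They rest on the following known facts.
\begin{itemize}
\item[(F1)] The union of a continuous well-ordered chain, starting from $0$,
with fp-projective successive factors is fp-projective
\cite[Lemma 3.1.2]{gt}.
\item[(F2)] Each module $A$ is contained in an fp-injective module $M$ such
that $M/A$ is fp-filtered. Each fp-projective module is a direct summand of an
fp-filtered module \cite[Theorem 3.2.1 and Corollary 3.2.4]{gt}.
\item[(F3)] (Hill's lemma, \cite[Theorem 4.2.6]{gt} with $\kappa=\aleph_0$.)
An fp-filtered module $G$ has a family $\mathcal H$ of submodules, containing
$0$ and $G$ and closed under arbitrary sums and intersections, such that
$H'/H$ is fp-filtered whenever $H\subseteq H'$ belong to $\mathcal H$, and
each finite subset of $G$ lies in a finitely presented member of $\mathcal H$.
\end{itemize}
Observe also that a finitely generated fp-filtered module is finitely
presented, by induction on the length of the chain.

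The third assertion below is modelled on the classical fact that the quotient
field of a valuation domain is countably generated when its projective
dimension is one.

\begin{lemma}
\label{L:proj}
Let $G$ be an fp-projective module and $L$ a finitely generated submodule of
$G$. Then:
\begin{enumerate}
\item The inclusion $L\rightarrow G$ factors through a finitely presented
module.
\item $G/L$ is fp-projective.
\item If $G$ is uniserial, it is countably generated.
\end{enumerate}
\end{lemma}
\textbf{Proof.} Let $G'$ be an fp-filtered module of which $G$ is a summand,
$\pi:G'\rightarrow G$ the projection, and $\mathcal H$ the family given by
(F3) for $G'$. Take a finitely presented $H\in\mathcal H$ containing $L$.

(1) The inclusion is the composite $L\subseteq H\xrightarrow{\pi}G$.

(2) The modules $H/L$ and $G'/H$ are fp-projective. Hence so are $G'/L$ and
its summand $G/L$.

(3) If a member $H_1$ of $\mathcal H$ lies in a finitely presented member
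$H_2$, then $H_2/H_1$ is finitely presented, so that $H_1$ is finitely
generated. In particular, for $x\in G$, the smallest member $H(x)$ of
$\mathcal H$ containing $x$ is finitely generated. Suppose that $G$ is not
countably generated. Starting from any $x_0\in G$, we can choose
$x_{n+1}\in G\setminus\pi(H(x_n))$ for each $n$. Then $x_n\in Rx_{n+1}$ and
$x_{n+1}\notin H(x_n)$, so the chain $(H(x_n))_{n\in\mathbb N}$ is strictly
increasing. Now take $y\in G\setminus\sum_nRx_n$. All the $x_n$ belong to
$Ry$. Therefore $\bigcup_nH(x_n)$ is a member of $\mathcal H$ which lies in a
finitely presented member containing $y$. It is then finitely generated, a
contradiction. \qed

\begin{proposition}
\label{P:crit}
A ring $R$ satisfies (C) if and only if $E(A)/A$ is fp-projective for every
finitely generated module $A$. In this case, if $A\subseteq A'$ is an
essential extension of finitely generated modules, there is a module
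$A''\supseteq A'$ such that $A''/A$ is finitely presented.
\end{proposition}
\textbf{Proof.} If $E(A)/A$ is fp-projective, each map from $A$ to an
fp-injective module extends to $E(A)$. So the condition is sufficient.

Conversely, assume (C) and take $M\supseteq A$ as in (F2). The inclusion of
$A$ extends to a map $E(A)\rightarrow M$, which is injective because $A$ is
essential in $E(A)$. Thus $M=E(A)\oplus M'$, and $E(A)/A$ is a summand of the
fp-filtered module $M/A$. Finally we may suppose that
$A'\subseteq E(A)\subseteq M$, and by (F3) $A'/A$ lies in a finitely presented
submodule $A''/A$ of $M/A$. \qed

\begin{corollary}
\label{C:crit}
Let $R$ be a ring.
\begin{enumerate}
\item If $R$ satisfies (C), every uniserial injective module is countably
generated.
\item If each finitely generated module has finite Goldie dimension, and
$E(U)/U$ is fp-projective for each uniform cyclic module $U$, then $R$
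satisfies (C).
\end{enumerate}
\end{corollary}
\textbf{Proof.} (1) If $E$ is uniserial and injective and $0\ne x\in E$, then
$E=E(Rx)$. So $E/Rx$ is uniserial and fp-projective, and
Lemma~\ref{L:proj}(3) applies.

(2) A finitely generated module $A$ has an essential submodule
$U=U_1\oplus\dots\oplus U_n$ with each $U_i$ uniform and cyclic. Then $E(A)/A$
is the quotient of $\bigoplus_iE(U_i)/U_i$ by the finitely generated submodule
$A/U$. It is fp-projective by Lemma~\ref{L:proj}(2). \qed

\bigskip
\textbf{Proof of Theorem~\ref{T:val}.} If (1) holds, $R$ is almost maximal by
\cite[Theorem 1.4]{cou}. Its indecomposable injective modules are then
uniserial, hence countably generated by Corollary~\ref{C:crit}(1). The
implication $(2)\Rightarrow(1)$ is \cite[Theorem 1.3]{cou}, and
$(2)\Leftrightarrow(3)$ is \cite[Corollary 4.6]{cou}. \qed

\begin{example}
\textnormal{Condition (C) does not pass to factor rings. Order
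$\Gamma=\bigoplus_{\alpha<\omega_1}\mathbb Ze_\alpha$ by the sign of the first
nonzero coordinate. Let $V$ be the valuation ring of a field $Q$ of Hahn
series with value group $\Gamma$, $P$ its maximal ideal, and $r$ an element of
value $e_0$. Since $V$ is maximal, its indecomposable injective modules are
factors of $Q$ \cite[Theorem 4]{mat}. As $Q=V[r^{-1}]$, $V$ satisfies (C). But
countably many positive elements of $\Gamma$ always exceed some $e_\beta$, so
$P$ is not countably generated. Hence neither is $r^{-1}P/P$, which is the
injective hull of $V/P$ over $V/Vr$. So the maximal valuation ring $V/Vr$ does
not satisfy (C).}
\end{example}

\section{Condition (C) over arithmetical rings}
\label{S:ari}

A domain is \textit{h-local} if each nonzero element lies in only finitely
many maximal ideals and each nonzero prime ideal lies in only one.

\begin{theorem}
\label{T:ari}
An arithmetical ring satisfies (C) if and only if it is a finite product of
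rings $R$ with the three following properties:
\begin{enumerate}
\item[(a)] The nilradical $N$ of $R$ is prime and $R/N$ is h-local.
\item[(b)] $N_P\ne0$ for at most one maximal ideal $P$.
\item[(c)] For each maximal ideal $P$, the ring $R_P$ is almost maximal and
its indecomposable injective modules are countably generated over $R_P$.
\end{enumerate}
\end{theorem}

Rings of the shape (a), (b) are familiar from the study of rings whose
finitely generated modules are direct sums of cyclic modules, where they
appear as valuation rings, h-local Pr\"ufer domains and torch rings; see
\cite{sw,vam,bra}. We shall not use that theory, but we borrow from it the
idea of bounding the number of minimal primes by means of the constructible
topology. Four preliminary results lead to the proof.

\begin{lemma}
\label{L:loc}
If a commutative ring $R$ satisfies (C), so does each ring of fractions
$R'=S^{-1}R$.
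\end{lemma}
\textbf{Proof.} Let $M$ be an fp-injective $R'$-module. It is fp-injective
over $R$, since
$\mathrm{Ext}^1_R(F,M)\simeq\mathrm{Ext}^1_{R'}(S^{-1}F,M)$ for every $F$. Let
$A\subseteq B$ be $R'$-modules, with $A=R'A_0$ for a finitely generated
$R$-submodule $A_0$, and let $f:A\rightarrow M$ be $R'$-linear. The
restriction of $f$ to $A_0$ extends to an $R$-linear map $B\rightarrow M$.
This map is $R'$-linear, so it extends $f$. \qed

\bigskip
For $r\in R$ let $D(r)$ be the set of prime ideals not containing $r$. The
\textit{constructible topology} of $\mathrm{Spec}(R)$ is generated by the sets
$D(r)$ and their complements. It is compact, Hausdorff and totally
disconnected. In the next two proofs, closures $\overline X$ and clopen sets
refer to this topology. We call a set $\Lambda$ of prime ideals
\textit{Zariski-discrete} if, for each $p\in\Lambda$, there is $r_p\in R$ with
$D(r_p)\cap\Lambda=\{p\}$.

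\begin{lemma}
\label{L:disc}
Let $R$ be an arithmetical ring satisfying (C) and $\Lambda$ a
Zariski-discrete set of prime ideals. Then disjoint subsets of $\Lambda$ have
disjoint closures. Consequently each subset of $\Lambda$ is the intersection
of $\Lambda$ with a clopen set.
\end{lemma}
\textbf{Proof.} Let $\Lambda=X_1\cup X_2$ be a partition into nonempty sets.
We put $I_i=\bigcap_{p\in X_i}p$, $I=I_1\cap I_2$, $A'=R/I_1\oplus R/I_2$ and
$A=R(1,1)\subseteq A'$. The elements $r_p$ show that a member of $\Lambda$
contains $I_i$ if and only if it belongs to $X_i$. They also show that $A$ is
essential in $A'$: if $u\notin p$ for some $p\in X_1$, then
$r_p(u,v)=r_pu(1,1)\ne0$, and similarly for $X_2$.

Let $A''$ be given by Proposition~\ref{P:crit}. Choose an epimorphism
$\varphi:R^2\oplus R^n\rightarrow A''$ whose restriction to $R^2$ is the
natural map onto $A'$. Let $K$ be its kernel and $e=(1,1)\in R^2$. Since
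$A''/A$ is finitely presented, $\varphi^{-1}(A)=K+Re$ equals $K_0+Re$ for some
finitely generated $K_0\subseteq K$. Then $K=K_0+Ie$, whence
\[I_1\oplus I_2=K\cap R^2=(K_0\cap R^2)+Ie.\]
Write $K_0$ as the image of a map
$(\lambda_1,\lambda_2,h):R^m\rightarrow R\oplus R\oplus R^n$. We get
$I_i=I+\lambda_i(\ker h)$. So, for $p\in\Lambda$,
\begin{equation}
\label{E:X}
p\in X_i\iff\lambda_i(\ker h)\subseteq p.
\end{equation}

Let $q$ be any prime ideal. We add zero rows to the matrix of $h$, if
necessary, so that it has at least $m$ rows. Over the valuation ring $R_q$
this matrix is equivalent to a diagonal one, with entries $s_1,\dots,s_m$ such
that $s_j$ divides $s_{j+1}$. Only finitely many equations are involved, so
the same is true over $R_f$ for some $f\notin q$. Hence there are
$\alpha_{ij}\in R_f$ such that
\[\lambda_i(\ker h)R_f=\sum_{j=1}^m\alpha_{ij}(0:s_j)\qquad(i=1,2),\]
the annihilators being taken in $R_f$. Let $W$ be the set of $p\in D(f)$ such
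that $pR_f$ and $qR_f$ contain the same elements $\alpha_{ij}$. It is a clopen
neighbourhood of $q$. The sets $O_j=\{p\in W\mid(0:s_j)\not\subseteq pR_f\}$
form a chain. By (\ref{E:X}),
\[(W\cap\Lambda)\setminus X_i=\Lambda\cap
\bigcup_{\{j\mid\alpha_{ij}\notin qR_f\}}O_j\qquad(i=1,2).\]
So the disjoint sets $W\cap X_1$ and $W\cap X_2$ are comparable, and one of
them is empty. Thus $q\notin\overline{X_1}\cap\overline{X_2}$. The last
assertion follows by compactness. \qed

\begin{proposition}
\label{P:min}
If an arithmetical ring $R$ satisfies (C), each ideal of $R$ has only finitely
many minimal primes.
\end{proposition}
\textbf{Proof.} The minimal primes over an ideal form a Hausdorff space for
the Zariski topology. If this space is infinite, it contains a countably
infinite Zariski-discrete set $\Lambda$. A clopen subset of
$\overline\Lambda$ is determined by its intersection with $\Lambda$, so there
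are at most $2^{\aleph_0}$ of them. By Lemma~\ref{L:disc},
$\overline\Lambda$ cannot contain a Zariski-discrete set of cardinality
$2^{\aleph_0}$. We shall construct such a set.

For an infinite $\Theta\subseteq\Lambda$, let $\Theta^*$ be the intersection
of the sets $\overline{\Theta\setminus F}$, where $F$ is finite. It is compact
and nonempty. If $D(r)\cap\Theta$ is finite, then $r$ belongs to every member
of $\Theta^*$.

We claim that there is an infinite $\Theta\subseteq\Lambda$ with this
property: for each infinite $X\subseteq\Theta$ there is $r\in R$ such that
$D(r)\cap\Theta$ is an infinite subset of $X$. Otherwise we find infinite sets
$\Lambda=\Theta_0\supseteq\Theta_1\supseteq\cdots$ such that
$D(r)\cap\Theta_k$ is finite whenever it is contained in $\Theta_{k+1}$. Put
$\Delta_k=\Theta_k\setminus\Theta_{k+1}$ and take $p\in\bigcap_k\Theta_k^*$.
If $D(r)$ does not meet $\Delta_k$, then $D(r)\cap\Theta_k$ is finite and
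$r\in p$. So $D(s)$ meets $\Delta_k$ for each $s\notin p$, and compactness
gives $q_k\in\overline{\Delta_k}$ with $q_k\subseteq p$. The primes contained
in $p$ form a chain. Hence $(q_k)$ has a monotone subsequence $(q_{k_i})$,
which converges to its union or to its intersection. The limit lies in the
closures of both $\bigcup_i\Delta_{k_{2i}}$ and $\bigcup_i\Delta_{k_{2i+1}}$.
This contradicts Lemma~\ref{L:disc} and proves the claim.

Now let $(X_\eta)$ be a family of $2^{\aleph_0}$ infinite subsets of $\Theta$
with pairwise finite intersections. For each $\eta$ choose $r_\eta$ such that
$T_\eta=D(r_\eta)\cap\Theta$ is an infinite subset of $X_\eta$, and choose
$p_\eta\in T_\eta^*$. Then $r_\eta\notin p_\eta$, since $D(r_\eta)$ is closed.
For $\xi\ne\eta$ the set $D(r_\eta)\cap T_\xi$ is finite, so
$r_\eta\in p_\xi$. Thus the $p_\eta$ form the required Zariski-discrete set.
\qed

\begin{lemma}
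\label{L:two}
Let $R$ be an arithmetical ring satisfying (C), $P_1$ and $P_2$ two distinct
maximal ideals, and $J\subseteq P_1\cap P_2$ a prime ideal. Then $J_{P_1}=0$
or $J_{P_2}=0$.
\end{lemma}
\textbf{Proof.} Suppose not, and put $R_i=R_{P_i}$. We may take for $J$ the
greatest prime contained in $P_1\cap P_2$, so that $R_1\otimes_RR_2=R_J$. Let
$\psi_i:R_i\rightarrow R_J$ be the natural map. If $\mathfrak b$ is an ideal
of $R_1$ and $B$ its inverse image in $R$, then localizing
$0\rightarrow B\rightarrow R\rightarrow R_1/\mathfrak b$ gives
\begin{equation}
\label{E:B}
B_{P_2}=\psi_2^{-1}(\mathfrak bR_J).
\end{equation}
By symmetry we may assume that $\psi_1$ is injective or that $\psi_2$ is not.
In both cases $\mathfrak b\ne0$ implies $B_{P_2}\ne0$.

Choose $c_i\in J$ nonzero in $R_i$. One of $c_1$, $c_2$, $c_1+c_2$ is nonzero
in both $R_1$ and $R_2$; call it $c$. Let $a_i$ be the class of $1$ in
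$R_i/cP_iR_i$, and $E_i$ the injective hull of this $R_i$-module. Then
$S_i=Rca_i\simeq R/P_i$, and $E_i$ is an injective hull of $S_i$ over $R$ as
well as over $R_i$. The module $A=R(a_1,a_2)$ contains
$Rc(a_1,a_2)=S_1\oplus S_2$. Hence $E(A)=E_1\oplus E_2$.

Let $x$ be the class of $(a_1,0)$ in $E(A)/A$. Its annihilator is
$K=(0:a_1)+(0:a_2)$. Since $P_1\not\subseteq J$, (\ref{E:B}) gives
\[K_{P_2}=\psi_2^{-1}(cR_J)+cP_2R_2=\psi_2^{-1}(cR_J).\]
This ideal is nonzero and contained in $JR_2$. If $t\in P_2\setminus J$, then
$JR_2\subseteq tR_2$ and $t$ is a unit of $R_J$, whence $K_{P_2}=tK_{P_2}$. By
Nakayama's lemma $K_{P_2}$ is not principal.

On the other hand, each element of $G=(E(A)/A)_{P_2}$ has a nonzero
annihilator in $R_2$. Indeed, let $y=(y_1,y_2)\in E(A)$. The ideal
$\mathfrak b_i=\{r\in R_i\mid ry_i\in S_i\}$ is nonzero. Let $B_i$ be its
inverse image in $R$. Then $(B_1\cap B_2)y\subseteq A$, and
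$(B_1\cap B_2)_{P_2}$ is the intersection of two nonzero ideals of the
valuation ring $R_2$.

By Proposition~\ref{P:crit} and Lemma~\ref{L:proj}(1), the inclusion
$R_2x\rightarrow G$ factors through a finitely presented $R_2$-module $F$. By
diagonal reduction, $F=\bigoplus_{j=1}^nR_2/r_jR_2$. If $r_j=0$, we replace it
by a nonzero element which annihilates the image in $G$ of the $j$-th
generator. So we may assume that all the $r_j$ are nonzero. If $(s_j)$ is the
image of $x$ in $F$, then $K_{P_2}=\bigcap_j(r_jR_2:s_j)$. Each ideal
$(r_jR_2:s_j)$ is principal: either it is $R_2$, or $r_j=s_jt_j\ne0$ and it is
$t_jR_2+(0:s_j)=t_jR_2$. So $K_{P_2}$ is principal, a contradiction. \qed

\bigskip
\textbf{Proof of Theorem~\ref{T:ari}.} A finite product of rings satisfies (C)
if and only if each factor does.

Let $R$ be arithmetical with (C). It has finitely many minimal primes by
Proposition~\ref{P:min}, and they are pairwise comaximal. By lifting
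idempotents we reduce to the case where the nilradical $N$ is prime.
Lemma~\ref{L:two} with $J=N$ gives (b). If a prime $J$ strictly contains $N$,
then $J_P\ne0$ for each maximal ideal $P\supseteq J$. So, by the same lemma,
$J$ lies in only one maximal ideal. If $t\notin N$, the ideal $N+Rt$ has
finitely many minimal primes, and therefore lies in finitely many maximal
ideals. This gives (a). Finally (c) follows from Lemma~\ref{L:loc} and
Theorem~\ref{T:val}.

Conversely assume (a), (b) and (c). We check the hypotheses of
Corollary~\ref{C:crit}(2). Let $D=R/N$, let $Q$ be its quotient field, and let
$P_0$ be a maximal ideal such that $N_P=0$ for each maximal ideal $P\ne P_0$.
We use Matlis's theorem that each torsion module over an h-local domain is the
direct sum of its localizations at the maximal ideals
\cite[Chapter IV, \S3]{fs}. The following assertions hold for each maximal
ideal $P$.

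(i) \textit{For each ideal $N'\subseteq N$, the map $N'\rightarrow N'_{P_0}$
is bijective.} This is checked locally. It follows that $N$ is uniserial, that
$R\rightarrow R_{P_0}$ is injective, and that the cokernel of
$R\rightarrow R_P$ is $D_P/D$.

(ii) \textit{If $t\in R\setminus N$, then $N\subseteq Rt$ and $R_P/tR_P$ is
finitely presented over $R$.} The inclusion is checked locally. So $R/Rt$ is a
torsion $D$-module, and $R_P/tR_P$ is one of its summands.

(iii) \textit{$D_P/D$ is fp-projective over $R$.} We may assume that $R$ is
not local. Then $N$ vanishes at some maximal ideal, so $R_N=Q$. For each
maximal ideal $P'$, $Q$ is thus an indecomposable injective $R_{P'}$-module,
and it is countably generated by (c). Hence $Q/D_{P'}$ is the union of a
countable chain with factors of the form $R_{P'}/tR_{P'}$, $t\notin N$. It is
fp-projective by (ii). Now $D_P/D\simeq\bigoplus_{P'\ne P}Q/D_{P'}$ by
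Matlis's theorem.

(iv) \textit{If $c\in R$ is nonzero in $R_P$, then $R_P/cR_P$ is fp-projective
over $R$.} If $c\notin N$ we use (ii). If $c\in N$, then $P=P_0$ and $cR_P=cR$
by (i). We conclude from (iii) and the exact sequence
$0\rightarrow R/Rc\rightarrow R_P/cR_P\rightarrow D_P/D\rightarrow0$.

A cyclic module $R/I$ has the uniserial submodule $(N+I)/I$. The corresponding
factor is either $D$ or a finite direct sum of uniform modules $D_P/ID_P$. So
the cyclic modules, and hence all finitely generated modules, have finite
Goldie dimension.

It remains to show that $E/Rx$ is fp-projective when $Rx$ is uniform and
$E=E(Rx)$. Since $\mathrm{End}_R(E)$ is local, $E$ is an indecomposable
injective $R_P$-module for some maximal ideal $P$. By (c) and Gill's theorem,
$E=\bigcup_nR_Px_n$, where $x_0=x$ and $x_n=c_nx_{n+1}$ with $c_n\in R$. As
$c_nx_{n+1}\ne0$, the annihilator of $x_{n+1}$ in $R_P$ lies in $c_nR_P$. So
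$R_Px_{n+1}/R_Px_n\simeq R_P/c_nR_P$, and $E/R_Px$ is fp-projective by (iv)
and (F1). Let $I$ be the annihilator of $x$ in $R$. If $I\not\subseteq N$,
then $Rx$ is a uniform torsion $D$-module which embeds in $(Rx)_P$. Hence
$Rx=R_Px$ by Matlis's theorem. If $I\subseteq N$, then $I_P$ lies in the image
of $R$ by (i), so $R_Px/Rx\simeq D_P/D$ is fp-projective by (iii). In both
cases $E/Rx$ is fp-projective. \qed

\section{Condition (C) over coherent rings}
\label{S:coh}

In this section rings need not be commutative.

\begin{theorem}
\label{T:coh}
A left coherent ring satisfies (C) if and only if the two following conditions
hold:
\begin{enumerate}
\item Each finitely generated module has finite Goldie dimension.
\item $E(U)/U$ is fp-projective for each uniform cyclic module $U$.
\end{enumerate}
\end{theorem}

A submodule of $A$ is \textit{closed} if it has no proper essential extension
in $A$. Each submodule has a \textit{closure}, that is, an essential extension
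which is closed in $A$. The closed submodules of $A$ are the modules
$A\cap E'$, where $E'$ is an injective submodule of $E(A)$. Indeed, a closed
submodule is the intersection of $A$ with its own injective hull. Conversely,
let $E(A)=E'\oplus E''$ and let $C\subseteq A$ be an essential extension of
$A\cap E'$, so that $C\cap E''=0$. If $c'+c''\in C$ with $c'\in E'$ and
$0\ne c''\in E''$, choose $r$ with $0\ne rc''\in A$. Then $rc'\in A\cap E'$
and $rc''\in C\cap E''$, which is impossible.

Osofsky and Smith \cite{os} proved finiteness of the Goldie dimension when the
closed submodules of the relevant subfactors are direct summands. For finitely
generated modules, the next proposition shows that it suffices that they be
finitely generated. The use of injective hulls indexed by almost disjoint sets
comes from Osofsky's work; see also \cite{dgl}. Here it is combined with a
Baire category argument.

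\begin{proposition}
\label{P:os}
Let $A$ be a finitely generated module over any ring. Assume that the closed
submodules of each finitely generated subfactor of $A$ are finitely generated.
Then $A$ has finite Goldie dimension.
\end{proposition}
\textbf{Proof.} Let $T$ be the set of finite sequences of $0$'s and $1$'s, and
$T_k$ the set of those of length at most $k$. We identify each
$\eta\in\{0,1\}^{\mathbb N}$ with the set of its finite initial segments.
Suppose that $A$ contains a direct sum $\bigoplus_{t\in T}A_t$ of nonzero
submodules. Inside $E(A)$ we fix an injective hull $E_t$ of each $A_t$, and we
put $E_X=\bigoplus_{t\in X}E_t$ for $X\subseteq T$. For each $\eta$ we also
fix an injective hull $\widehat E_\eta\subseteq E(A)$ of $E_\eta$. The
submodules
\[B_k=A\cap E_{T_k}\qquad\mathrm{and}\qquad C_\eta=A\cap\widehat E_\eta\]
are closed in $A$, hence finitely generated. Let $B=\bigcup_kB_k$.

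For a finite subset $\sigma$ of $\{0,1\}^{\mathbb N}$ we put
$H(\sigma,n)=E_{T_n}+\sum_{\eta\in\sigma}\widehat E_\eta$. Let
$\zeta\notin\sigma$, and let $n$ be so large that the members of
$\sigma\cup\{\zeta\}$ have distinct initial segments of length $n$. Each
$\widehat E_\eta$ is the direct sum of $E_{\eta\cap T_n}$ and of an injective
hull of $E_{\eta\setminus T_n}$. The sets $T_n$ and $\eta\setminus T_n$, for
$\eta\in\sigma\cup\{\zeta\}$, are pairwise disjoint. Since essential
extensions of independent submodules are independent, we get
$H(\sigma,n)\cap E_{\zeta\setminus T_n}=0$. Hence
\begin{equation}
\label{E:H}
H(\sigma,n)\cap E_\zeta=E_{\zeta\cap T_n}.
\end{equation}

Let $W$ be the set of sequences with infinitely many $1$'s. Let $G$ be the
directed union of the modules $A\cap H(\sigma,n)$, for finite
$\sigma\subseteq W$ and $n\in\mathbb N$. It contains $B$. A closure of $G/B$
in $A/B$ is finitely generated, so it has the form $(D+B)/B$ with $D$ finitely
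generated. For $\eta\in W$ we have $C_\eta\subseteq G\subseteq D+B$. Therefore
$W$ is the union of the sets
\[W_k=\{\eta\in W\mid C_\eta\subseteq D+B_k\}.\]
The complement of $W$ in the Cantor space is countable and dense. By Baire's
theorem $W$ is not a countable union of closed subsets of that space. So, for
some $k$, the closure of $W_k$ contains a point $\zeta\notin W$.

Put $L_n=A\cap E_{\zeta\cap T_n}$ and $L=\bigcup_nL_n=A\cap E_\zeta$. For each
$n$ there is $\eta\in W_k$ with $\eta\cap T_n=\zeta\cap T_n$, and then
$L_n\subseteq C_\eta\subseteq D+B_k$. So $L$ is contained in the finitely
generated module $D+B_k$. Let $C$ be a closure of $L$ in this module. By
hypothesis $C$ is finitely generated.

Let $\sigma\subseteq W$ be finite and $n$ large. By (\ref{E:H}),
$C\cap H(\sigma,n)$ is an essential extension of $L\cap H(\sigma,n)=L_n$. As
$L_n$ is closed in $A$, these two modules coincide. It follows that
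$C\cap G=L\subseteq B$, whence $(C+B)\cap G=B$. But $C+B\subseteq D+B$ and
$G/B$ is essential in $(D+B)/B$. So $C\subseteq B$, and $C\subseteq B_m$ for
some $m$. This is impossible, because $C$ contains $A_t$ for all $t\in\zeta$,
while $A_t\cap B_m=0$ if $t\notin T_m$. \qed

\bigskip
\textbf{Proof of Theorem~\ref{T:coh}.} The conditions are sufficient by
Corollary~\ref{C:crit}(2), and (2) is necessary by Proposition~\ref{P:crit}.
Assume (C). Let $C$ be a closed submodule of a finitely generated module $A$.
Write $C=A\cap E'$ with $E'$ injective, and let $\pi$ be a projection of
$E(A)$ onto $E'$. Then $A'=A+\pi(A)$ is a finitely generated essential
extension of $A$, and $A'/A\simeq\pi(A)/C$. By Proposition~\ref{P:crit} this
module embeds in a finitely presented one. Since $R$ is left coherent, it is
itself finitely presented, so $C$ is finitely generated. Now (1) follows from
Proposition~\ref{P:os}. \qed

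\begin{remark}
\textnormal{The equivalence of Theorem~\ref{T:coh} also holds for every
arithmetical ring, coherent or not, by Theorem~\ref{T:ari} and its proof. For
rings which are neither left coherent nor arithmetical,
Proposition~\ref{P:crit} still characterizes (C), but we have not been able to
decide whether (C) implies condition (1) of Theorem~\ref{T:coh}.}
\end{remark}

\begin{thebibliography}{99}

\bibitem{bra} W. Brandal, \textit{Commutative rings whose finitely generated
modules decompose}, Lecture Notes in Math. 723, Springer, 1979.

\bibitem{cou} F. Couchot, Injective modules and fp-injective modules over
valuation rings, \textit{J. Algebra} 267 (2003), 359--376; arXiv:math/0409519.

\bibitem{dgl} H.Q. Dinh, P.A. Guil Asensio and S.R. L\'opez-Permouth, On the
Goldie dimension of hereditary rings and modules, arXiv:math/0512337.

\bibitem{fac} A. Facchini, Absolutely pure modules and locally injective
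modules, in \textit{Commutative ring theory}, Lecture Notes in Pure and Appl.
Math. 153, Dekker, 1994.

\bibitem{fs} L. Fuchs and L. Salce, \textit{Modules over non-Noetherian
domains}, Math. Surveys and Monographs 84, Amer. Math. Soc., 2001.

\bibitem{gil} D.T. Gill, Almost maximal valuation rings, \textit{J. London
Math. Soc.} 4 (1971), 140--146.

\bibitem{gt} R. G\"obel and J. Trlifaj, \textit{Approximations and
endomorphism algebras of modules}, first edition, de Gruyter, 2006.

\bibitem{mat} E. Matlis, Injective modules over Pr\"ufer rings,
\textit{Nagoya Math. J.} 15 (1959), 57--69.

\bibitem{oso} B.L. Osofsky, Rings all of whose finitely generated modules are
injective, \textit{Pacific J. Math.} 14 (1964), 645--650.

\bibitem{os} B.L. Osofsky and P.F. Smith, Cyclic modules whose quotients have
all complement submodules direct summands, \textit{J. Algebra} 139 (1991),
342--354.

\bibitem{ram} V.S. Ramamurthi and K.M. Rangaswamy, On finitely injective
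modules, \textit{J. Austral. Math. Soc.} 16 (1973), 239--248.

\bibitem{sal} L. Salce, On finitely injective modules and locally
pure-injective modules over Pr\"ufer domains, \textit{Proc. Amer. Math. Soc.}
135 (2007), 3485--3493.

\bibitem{sw} T.S. Shores and R. Wiegand, Rings whose finitely generated
modules are direct sums of cyclics, \textit{J. Algebra} 32 (1974), 152--172.

\bibitem{vam} P. V\'amos, The decomposition of finitely generated modules and
fractionally self-injective rings, \textit{J. London Math. Soc.} 16 (1977),
209--220.

\end{thebibliography}

\end{document}
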